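\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hfkhat}{\widehat{\mathit{HFK}}}
\newcommand{\SFH}{\mathit{SFH}}
\newcommand{\Wh}{\mathrm{Wh}}
\newcommand{\inr}{\operatorname{int}}

\title{A short proof that zero-surgery characterizes infinitely many knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baldwin and Sivek showed that $0$ is a characterizing slope for an infinite family of genus-1 knots, including the $(-3,3,2n+1)$ pretzel knots. They classified the knots which could have the same $0$-surgery, and then told the resulting manifolds apart. We give a short, uniform proof which needs neither step: we show that the $0$-surgery determines the dual knot up to homeomorphism, and apply the Gordon--Luecke theorem.
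\end{abstract}

\maketitle

\section{Introduction}

A slope $r\in\Q$ is \emph{characterizing} for a knot $K\subset S^3$ when every knot $J$ admitting an orientation-preserving homeomorphism $S^3_r(J)\cong S^3_r(K)$ is isotopic to $K$. For $r=0$, the first examples were the unknot, the trefoils and the figure eight, all due to Gabai \cite{gabai}. Thirty-five years later, Baldwin and Sivek added $5_2$ and its mirror \cite{bs-52}, and then an infinite family. This note gives a short proof of the latter result:

\begin{theorem}[{\cite[Theorem~1.1]{bs-zero}}]\label{thm:main}
The slope $0$ is characterizing for each of the knots
\[ 15n_{43522},\quad \Wh^-(T_{2,3},2),\quad \Wh^+(T_{2,3},2),\quad P(-3,3,2n+1)\ \ (n\in\Z), \]
and for each of their mirrors.
\end{theorem}

In this list $P$ denotes a pretzel knot, and $\Wh^\pm(T_{2,3},2)$ are the two $2$-twisted Whitehead doubles of the right-handed trefoil, labeled by the sign of the clasp. No such theorem can hold for all knots, since distinct knots may share a $0$-surgery \cite{brakes,osoinach}.

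The original proof has two halves. The first shows that a knot $J$ with the same $0$-surgery has genus 1 and is \emph{nearly fibered}, meaning that $\dim\hfkhat(J,1)=2$. It then invokes the classification of such knots \cite{bs-nonfibered}, a long argument involving branched covers, $3$-braids and the cyclic surgery theorem. The second half separates the $0$-surgeries on the resulting list, case by case. It uses the theorem about $5_2$, Casson--Gordon invariants, a computer count of finite covers, JSJ decompositions, and Ohtsuki's perturbative invariants.

More recently, Merz and Santoro \cite{merz-santoro} proved without Floer homology that $0$ is characterizing for most twisted Whitehead doubles, including all twist knots. Their theorem recovers the cases $\Wh^\pm(T_{2,3},2)$ and $P(-3,3,\pm1)$ of Theorem~\ref{thm:main}, but it does not apply to $15n_{43522}$ or to the other pretzel knots.

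We treat all of the knots at once, using only that they satisfy
\begin{equation}\label{eq:star}\tag{$*$}
g(K)=1,\qquad \dim_\Q\hfkhat(K,1)=2,\qquad \Delta_K(t)\neq 1.
\end{equation}
These properties are preserved by mirroring, and can be read off from the knot Floer homology groups in \cite[Table~1]{bs-nonfibered}. That table is a direct computation, explained in the appendix there, and it is the only thing we take from that paper. Theorem~\ref{thm:main} is thus a consequence of the following, which covers $5_2$ as well.

\begin{theorem}\label{thm:star}
If $K\subset S^3$ satisfies \eqref{eq:star}, then $0$ is a characterizing slope for $K$.
\end{theorem}

The idea is to find the \emph{dual knot} $K^*\subset S^3_0(K)$, that is, the core of the surgery solid torus. It meets a capped-off Seifert surface $T$ in one point. We show that the manifold $S^3_0(K)$ alone determines both the torus $T$ and the arc of $K^*$ lying outside a neighborhood of $T$. What remains is the way in which this arc closes up across $T$. Since $T$ is a group, any two ways of doing so are related by a homeomorphism which translates the parallel copies of $T$. Hence $S^3_0(K)$ determines the exterior of $K$, and so it determines $K$.

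We assume familiarity with the basics of Heegaard Floer homology and sutured manifolds. Floer homology has coefficients in $\Q$ unless we say otherwise.

\subsection*{Organization}

Section~\ref{sec:floer} shows that \eqref{eq:star} depends only on the $0$-surgery. In Section~\ref{sec:complement} we describe the complement of a Seifert surface for a knot satisfying \eqref{eq:star}. In Section~\ref{sec:dual} we use this description to locate the dual knot and prove Theorem~\ref{thm:star}.

\subsection*{Acknowledgments}

Several ingredients come from earlier work. Proposition~\ref{prop:transfer} is a case of \cite[Proposition~2.1]{bs-zero}; our proof uses twisted coefficients, as Ai and Ni \cite{ai-ni} did for fibered knots. Proposition~\ref{prop:structure} is a weak form of structure theorems of Baldwin and Sivek \cite{bs-nonfibered} and of Li and Ye \cite{li-ye}, and like them we find product annuli using Juh\'asz's work. JSJ decompositions of these $0$-surgeries were studied in \cite{bs-zero,cheetham-west}. The closest precedent for our strategy is \cite{merz-santoro}, which for Whitehead doubles also identifies the torus $T$ and an annulus, as in Lemma~\ref{lem:jsj}, and then studies the position of the dual arc by means of band surgery. What we add is the translation argument at the end of Section~\ref{sec:dual}, and the observation that it makes both the classification and the case analysis unnecessary.

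\section{Knot Floer homology and zero-surgery}\label{sec:floer}

Our first task is to pass the hypothesis \eqref{eq:star} from one knot to the other.

\begin{proposition}\label{prop:transfer}
If $K$ satisfies \eqref{eq:star} and there is an orientation-preserving homeomorphism $S^3_0(J)\cong S^3_0(K)$, then $J$ satisfies \eqref{eq:star}.
\end{proposition}

\begin{proof}
The $0$-surgery determines the genus \cite[Corollary~8.3]{gabai}, and the homology of its infinite cyclic cover determines the Alexander polynomial. It is therefore enough to show that every genus-1 knot $L$ has
\begin{equation}\label{eq:twisted}
\dim_\Q\hfkhat(L,1)=\dim_{\Q(t)}\underline{\mathit{HF}}^+(S^3_0(L),\mathfrak{s}_0;\Q(t)).
\end{equation}
Here $\mathfrak{s}_0$ is the torsion $\mathrm{Spin}^c$ structure, and either generator of $H^1(S^3_0(L);\Z)$ is chosen to act as $t$. The right side depends only on the oriented manifold $S^3_0(L)$.

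Let $C=\mathit{CFK}^\infty(L)$. The twisted surgery formula (\cite[\S4.8]{osz-integer}; see \cite[Theorem~3.3]{ni}) says that the group on the right is the homology of the mapping cone of
\[ v+th\colon\ C\{\max(i,j)\geq0\}\otimes\Q(t)\longrightarrow C\{i\geq0\}\otimes\Q(t), \]
where $v$ is the projection and $h$ is another degree-preserving chain map defined over $\Q$.

The kernel of $v$ is $C\{i<0\leq j\}$. Since $g(L)=1$, only the lattice point $(i,j)=(-1,0)$ contributes to its homology, which is thus $\hfkhat(L,1)$. In particular $v_*$ is an isomorphism in large degrees. It is also $U$-equivariant with target $\mathit{HF}^+(S^3)$, so it is surjective, and hence $\ker v_*\cong\hfkhat(L,1)$.

In each degree, $v_*$ is a surjection of finite-dimensional vector spaces. A minor of $v_*+th_*$ which is nonzero at $t=0$ is nonzero in $\Q(t)$, so $v_*+th_*$ is surjective too, and its kernel has the same dimension as that of $v_*$. This proves \eqref{eq:twisted}.
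\end{proof}

\section{The Seifert surface complement}\label{sec:complement}

We next show that the complement of a Seifert surface is a product away from a single piece with torus boundary. Recall that a \emph{product annulus} in a sutured manifold has one boundary circle in each of $R_+$ and $R_-$. The sutured manifold is \emph{reduced} if every incompressible product annulus is parallel to a suture. When we cut along a product annulus, both copies of it become sutures.

We will need the following general facts about sutured Floer homology.

\begin{theorem}[Juh\'asz]\label{thm:juhasz}
Let $W$ be a connected, taut, balanced sutured manifold with $H_2(W)=0$.
\begin{enumerate}
\item We have $\dim\SFH(W)\geq1$, with equality if and only if $W$ is a product.
\item Cutting $W$ along an incompressible product annulus gives a taut, balanced sutured manifold and does not increase $\dim\SFH$. Cutting along a suitable finite family of disjoint such annuli makes $W$ reduced.
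\item If $W$ is reduced and not a product, and $\dim\SFH(W)<4$, then
\[ \dim\SFH(W)\geq \tfrac12 b_1(\partial W)+1. \]
\end{enumerate}
\end{theorem}

For (1), see \cite[Theorems~1.4 and 9.7]{juhasz-decomposition} and \cite[Theorem~4]{juhasz-polytope}. For (2), see \cite[\S2 and Proposition~5.4]{juhasz-polytope} and \cite[Lemma~4.2]{scharlemann}. Part (3) is \cite[Theorem~3]{juhasz-polytope}, which applies because $W$ is horizontally prime by \cite[Corollary~2.2]{juhasz-seifert}.

Now let $K$ satisfy \eqref{eq:star}, and let $F$ be a genus-1 Seifert surface for it. Let $N$ be the complement in $S^3$ of a thickened copy of $F$. This is a taut sutured manifold with one annular suture $\gamma$ and with $R_\pm\cong F$, and by \cite[Theorem~1.5]{juhasz-decomposition} we have
\[ \dim\SFH(N)=\dim\hfkhat(K,1)=2. \]
The two push-off maps $H_1(F)\to H_1(N)$ are given by a Seifert matrix $V$ and its transpose. The coefficient of $t$ in $\Delta_K(t)$ is $\det V$. It is nonzero because $\Delta_K\neq1$, and it is the Euler characteristic of the $2$-dimensional space $\hfkhat(K,1)$. Thus $\det V=\pm2$, and so
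\begin{equation}\label{eq:z2}
H_1(N,R_+)\cong\Z/2\Z.
\end{equation}

\begin{proposition}\label{prop:structure}
We can write $N=(P\times I)\cup X$, where
\begin{itemize}
\item $X$ is a taut, reduced sutured manifold with torus boundary and two sutures, each of which represents twice a generator of $H_1(X)\cong\Z$;
\item $P\times I$ is the product sutured manifold on a pair of pants $P$. One of its three sutures is $\gamma$, and the other two are glued to the sutures of $X$.
\end{itemize}
\end{proposition}

\begin{proof}
Cut $N$ along disjoint incompressible product annuli, one at a time, until it is reduced. At each stage, all of the pieces touch the thickened surface $F$. So each piece has connected complement in $S^3$, and therefore has connected boundary and $H_2=0$. Theorem~\ref{thm:juhasz}(2) now says that the final pieces are taut, and that the dimensions of their sutured Floer homologies have product at most $2$. They are not all product sutured manifolds, since $N$ is not one. By Theorem~\ref{thm:juhasz}(1), exactly one piece $X$ fails to be a product, and $\dim\SFH(X)=2$.

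Theorem~\ref{thm:juhasz}(3) gives $b_1(\partial X)\leq2$. The sutures of $X$ are homotopically nontrivial in $N$, hence in $\partial X$. Thus $\partial X$ is a torus, $H_1(X)\cong\Z$, and $R_+(X)$ is a union of annuli. After removing collars of the sutures from $X$, we may assume that the rest of $N$ is a product $P\times I$ containing $\gamma$, for some possibly disconnected surface $P$. Excision and \eqref{eq:z2} then give
\[ H_1(X,R_+(X))\cong H_1(N,R_+)\cong\Z/2\Z. \]
This group is finite, so $R_+(X)$ is connected. It is therefore a single annulus, whose core $c$ represents twice a generator of $H_1(X)$.

If $c$ separated $R_+$, then a boundary circle of $R_+(X)$ would bound a subsurface of $R_+$ outside $X$. The Mayer--Vietoris isomorphism
\[ H_1(\partial X)\cong H_1(X)\oplus H_1(S^3\setminus\inr X) \]
would then send the primitive class $[c]$ to $(\pm2,0)$, which is impossible. So $c$ is non-separating in the once-punctured torus $R_+$, and its complement $P$ is a pair of pants.
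\end{proof}

\begin{remark}
In \cite{bs-nonfibered} and \cite{li-ye}, the piece $X$ is identified as a solid torus or a trefoil exterior. We will not need to know this.
\end{remark}

\section{The dual knot}\label{sec:dual}

The rest of the argument uses no Floer homology. We keep the notation of Section~\ref{sec:complement}, and cap off $F$ to get a non-separating torus $T\subset Y=S^3_0(K)$. Write
\[ Y=M\cup(T\times[0,1]), \]
where the dual knot $K^*$ meets $T\times[0,1]$ in a vertical arc $\{p\}\times[0,1]$. Then $M$ is the result of attaching a $2$-handle $D^2\times I$ to $N$ along $\gamma$, and $\alpha=K^*\cap M$ is the cocore $\{0\}\times I$. By Proposition~\ref{prop:structure} we have
\[ M=(B\times I)\cup X, \]
where $B=P\cup D^2$ is an annulus. Choose a core circle of $B$ through $0\in D^2$, and let $A\subset M$ be its product with $I$. The annulus $A$ joins the two components of $\partial M$, and it contains $\alpha$ as a spanning arc.

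We claim that $Y$ determines both $T$ and $A$. To recognize the JSJ decomposition we use the standard criterion \cite[\S1.6]{afw}. Suppose that disjoint incompressible tori cut a closed, orientable, irreducible $3$-manifold into Seifert fibered and atoroidal pieces, none of which is $T^2\times I$. If there is no torus along which Seifert fibrations of the adjacent pieces have matching fibers, then these are the JSJ tori.

\begin{lemma}\label{lem:jsj}
The torus $T$ is the only non-separating JSJ torus of $Y$. A single JSJ piece $S\subset M$ contains both components of $\partial M$. This piece contains $A$, and every incompressible annulus in $S$ joining the two components of $\partial M$ is isotopic in $S$ to $A$.
\end{lemma}

\begin{proof}
The union of $B\times I$ with a collar of $\partial X$ in $X$ is fibered by circles parallel to the sutures of $X$, so that $A$ is vertical. The base is an annulus with a band attached, and it has three boundary circles, so it is a pair of pants. There are two possibilities for the irreducible manifold $X$:
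\begin{itemize}
\item If $X$ is a solid torus, then the fibration extends over $X$ with one singular fiber of order $2$. We set $S=M$ and $\mathcal{T}=\{T\}$.
\item Otherwise $\partial X$ is incompressible in $X$. We let $S$ be the circle bundle just described, and we let $\mathcal{T}$ consist of $T$, the inner boundary $T'$ of the collar, and the JSJ tori of $X$.
\end{itemize}
In either case the base orbifold of $S$ has negative Euler characteristic, so the Seifert fibration of $S$ is unique up to isotopy. The pieces of $Y$ cut along $\mathcal{T}$ are irreducible with incompressible boundary, so $Y$ is irreducible and the tori are incompressible. Each piece is Seifert fibered or atoroidal, and none is $T^2\times I$. It remains to check that fibers do not match along $T$ or $T'$.

A component of $\partial B\times I$ is a vertical annulus lying in $N$. Its boundary circles are opposite push-offs of two curves on $F$, whose classes $a,b\in H_1(F)=H_1(T)$ are nonzero and satisfy $Va=V^Tb$. If the fibers matched along $T$, then we would have $b=\pm a$ and hence $(V\mp V^T)a=0$. But $\det(V\mp V^T)$ is odd, because $\det(V-V^T)=1$.

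If the fibers matched along $T'$, then the JSJ piece of $X$ containing $\partial X$ would be Seifert fibered, with fibers parallel to the sutures. This piece is neither a solid torus nor $T^2\times I$. It would therefore contain a vertical annulus, with both ends on $\partial X$, which is incompressible and not boundary-parallel in $X$. Sliding one end into $R_+(X)$ and the other into $R_-(X)$ would give a product annulus contradicting the fact that $X$ is reduced.

Thus $\mathcal{T}$ is the collection of JSJ tori. Its members other than $T$ lie in $X\subset S^3$, so they bound submanifolds of $X$ and separate $Y$.

Finally, an incompressible annulus in $S$ joining different boundary components is also boundary-incompressible, so it is isotopic to a vertical or horizontal surface \cite[\S1.2]{hatcher}. Horizontal surfaces in $S$ have negative Euler characteristic, so it is vertical. The base is a pair of pants or an annulus with one cone point, and in either of these there is just one isotopy class of embedded arcs joining two given boundary circles. The annulus is therefore isotopic to $A$.
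\end{proof}

We can now prove Theorem~\ref{thm:star}, and with it Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:star}]
Let $\varphi\colon S^3_0(J)\to S^3_0(K)$ be an orientation-preserving homeomorphism. By Proposition~\ref{prop:transfer}, the knot $J$ also satisfies \eqref{eq:star}, so everything above applies to it. We mark the corresponding objects with a subscript $J$.

By Lemma~\ref{lem:jsj} and the uniqueness of the JSJ decomposition, we can isotope $\varphi$ so that it sends $M_J$ to $M$ and $S_J$ to $S$, and restricts to a product map $T_J\times[0,1]\to T\times[0,1]$. The same lemma says that $\varphi(A_J)$ is isotopic to $A$. Any two spanning arcs of an annulus are isotopic if their endpoints are free to move, so some ambient isotopy of $M$ carries $\varphi(\alpha_J)$ to $\alpha$. Extend this isotopy over $T\times[0,1]$, preserving each level $T\times\{s\}$, by tapering it off to the identity at $s=\frac12$.

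After this isotopy, $\varphi(J^*)$ agrees with $K^*$ in $M$, and it still meets each level $T\times\{s\}$ in exactly one point. In other words,
\[ \varphi(J^*)=\alpha\cup\{(\beta(s),s)\mid 0\leq s\leq1\} \]
for some loop $\beta$ in $T$ based at $p$. Identify $T$ with $\R^2/\Z^2$ so that $p=0$, and define
\[ \psi(x,s)=(x-\beta(s),\,s) \]
on $T\times[0,1]$. This map is the identity for $s=0$ and $s=1$, so it extends by the identity on $M$ to an orientation-preserving homeomorphism $\psi$ of $S^3_0(K)$. By construction,
\[ \psi(\varphi(J^*))=K^*. \]

Removing tubular neighborhoods of the dual knots, we obtain an orientation-preserving homeomorphism from the exterior of $J$ to the exterior of $K$. Gordon and Luecke \cite[Theorem~2]{gordon-luecke} proved that no nontrivial surgery on a nontrivial knot yields $S^3$, so this homeomorphism sends meridians to meridians. It therefore extends to an orientation-preserving homeomorphism $(S^3,J)\to(S^3,K)$, and so $J$ is isotopic to $K$.
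\end{proof}

\begin{remark}
The map $\psi$ is a Dehn twist along $T$ in the direction of $-[\beta]\in H_1(T)$, and we do not claim that $\varphi(J^*)$ is isotopic to $K^*$. This step is special to genus one. On a closed surface of higher genus, pushing a point around an essential loop is never realized by a loop of homeomorphisms.
\end{remark}

\end{document}
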